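\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\bigo}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bm}{\mathbf m}
\newcommand{\Ran}{\R_{\rm an}^{\R}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Non-smooth equations with oscillating forcing functions]{Asymptotic expansions about infinity for solutions of non-smooth differential equations with oscillating, coherently decaying forcing functions}
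\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the decaying solutions of a dissipative system $y'=-Ay+G(y)+f(t)$ in which $G$ has no Taylor expansion at the origin. The forcing function decays like a power of $t$ or of an iterated logarithm, and may oscillate in $t$, $\ln t$, $\ln\ln t$, etc. Its leading term is unrestricted, so a solution may cross the singular set of $G$ infinitely often. We obtain expansions to all orders, away from a null set of phases, in two cases. In the first, $G$ is Lipschitz and built from subanalytic functions, powers and logarithms, and $f$ does not oscillate in $t$ itself. In the second, $G$ has power-type singularities along one linear subspace, and the frequencies of $f$ in $t$ are commensurable. Both conditions on the frequencies are sharp. We also treat arbitrary frequencies under a non-vanishing condition, and exponentially decaying forcing functions.
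\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Foias and Saut \cite{FS} discovered that solutions of the Navier--Stokes equations with potential forces have expansions $\sum q_k(t)e^{-\mu_kt}$, with polynomials $q_k$, as $t\to\infty$. Cao and Hoang \cite{CH} and Hoang \cite{H1} developed a corresponding theory for
\begin{equation}\label{sys}
y'=-Ay+G(y)+f(t).
\end{equation}
In the main theorems of \cite{H1}, the eigenvalues of $A$ have positive real parts, $G$ has a Taylor expansion starting with quadratic terms, and $f$ is asymptotic to a series of products of complex powers of $e^t,t,\ln t,\ln\ln t,\dots$. Every decaying solution then has an expansion of the same kind.

The hypothesis on $G$ excludes nonlinearities such as $|y|^\alpha y$ and quadratic drag. The closest results without it concern series of positively homogeneous functions. Cao, Hoang and Kieu \cite{CHK} treat $f=0$, with $A$ diagonalizable with positive eigenvalues and $G$ smooth near the limiting direction of the solution. Hoang \cite{H2} treats power and logarithmic forcing under an additional condition \cite[Assumption 3.5]{H2}: the leading term of $f$ is a fixed vector times a scalar function whose dominant part does not oscillate. In both papers the solution approaches the origin along one ray, near which $G$ is smooth. The forces $t^{-1}\cos t$ and $t^{-1}\cos(\ln t)$ are not covered.

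One would like to keep all the forces of \cite{H1} and drop the smoothness of $G$. We show that this is impossible, and we find the exact conditions on the frequencies under which it can be done for two natural classes of nonlinearities. Call $\omega$ a \emph{fast frequency} if $e^{i\omega t}$ occurs in the expansion of $f$. Oscillations in $\ln t,\ln\ln t,\dots$ are called \emph{slow}, and are always allowed in (a)--(c).
\begin{enumerate}[label=\rm(\alph*)]
\item For Lipschitz nonlinearities built from subanalytic functions, powers and logarithms, with arbitrary singular sets, expansions always exist if and only if there is no non-zero fast frequency (Theorems \ref{main} and \ref{sharp}).
\item For power-type singularities along one linear subspace, expansions always exist if and only if the fast frequencies are pairwise commensurable (same theorems). This class contains all series of homogeneous functions analytic off the origin. Nothing is assumed about the leading term of $f$.
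\item If the leading profile of the solution avoids the singularities, all frequencies are allowed and the expansion is uniform (Theorem \ref{nondeg}). This covers the hypotheses of \cite{H2}, and those of \cite{H1} for power and logarithmic decay.
\item The positive parts of (a) and (b) have counterparts for exponential decay (Theorem \ref{expo}). Compared with \cite{CHK}, they allow forcing, Jordan blocks, and singularities in the limiting direction.
\end{enumerate}

Our coefficients are less explicit than the finite sums in \cite{H1,H2}. In (a) and (b) they are convergent series in logarithms, and the expansions hold away from a null set of phases, hence outside a set of times of density zero. This exception cannot be removed. Part (b) needs analyticity where \cite{H2} needs only smoothness. We do not claim that the conditions in (d) are sharp.

The main step is to follow a solution through the singular set when the leading profile vanishes to arbitrary order. We do this by a recursion on the distance to that set, together with the integration theorem of Cluckers, Comte, Rolin and Servi \cite{CCRS}.

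Sections \ref{notation}--\ref{assum} contain the background, the definition of the expansions and the hypotheses. Section \ref{flowsec} approximates the non-smooth flow. Sections \ref{powersec} and \ref{expsec} establish the expansions, and Section \ref{sharpsec} gives the counterexamples.

\section{Notation}\label{notation}

\begin{itemize}
\item $\Z_+=\N\cup\{0\}$, $\T=\R/2\pi\Z$, $x_+=\max\{x,0\}$, $L_0(t)=t$ and $L_{j+1}=\ln L_j$. We write $u\asymp v$ if $u=\bigo(v)$ and $v=\bigo(u)$. Constants $C$ may change from line to line.
\item \emph{Subanalytic} means globally subanalytic. \emph{Definable} refers to the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}, unless another structure is named.
\item A \emph{restricted analytic function} agrees on $[-1,1]^l$ with a function analytic near this cube, and is zero outside it. We set $x^a=\ln x=0$ for $x\le0$. Functions on subanalytic sets are extended by zero.
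\item A map is \emph{log-analytic} if its components are finite compositions of polynomials, real powers, $\ln$ and restricted analytic functions. Such maps are definable. Since $x^0$ is the indicator of $(0,\infty)$, the class is closed under definitions by finitely many sign conditions.
\end{itemize}

We use two published results.

\smallskip\noindent\textbf{(F1)} (Miller \cite{M}.) The real field with restricted analytic functions and real powers, $\Ran$, is o-minimal, eliminates quantifiers and has a universal axiomatization. Hence its definable functions, including all subanalytic functions, are the finite compositions of polynomials, real powers and restricted analytic functions. For each such $\Phi(w,x)$ there is $N$ such that, for every $w$, either $\Phi(w,x)=0$ for all small $x>0$, or $|\Phi(w,x)|\ge x^N$ for all small $x>0$.

\smallskip\noindent\textbf{(F2)} (\cite[Theorem 2.4]{CCRS}.) The \emph{power-constructible} functions on a subanalytic set $X$ form the algebra generated by $u^a$ and $\ln u$, for $a\in\R$ and $u>0$ subanalytic. If $h$ is power-constructible on $X\times\R$ and $h(x,\cdot)$ is integrable for every $x$, then $\int_\R h(x,s)\,ds$ is power-constructible on $X$.

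\smallskip
Subanalytic functions are power-constructible, and power-constructible functions are log-analytic.

\section{Classes of functions and types of asymptotic expansions}\label{classes}

Fix $m_*\in\Z_+$ and put $\psi=L_{m_*}$. This is the main decaying mode's base function.

\subsection{Monomials and phases}
A \emph{monomial} is a finite product $\m=\prod_{j\ge m_*}L_j^{a_j}$ with real exponents. Its \emph{order} is $\ord\m=-a_{m_*}$. Monomials are totally ordered by their growth. Those tending to zero are called \emph{small}.

A \emph{phase vector} is a tuple $\Theta=(\omega_1L_{j_1},\dots,\omega_pL_{j_p})$, $p\ge0$, whose components are linearly independent over $\mathbb Q$. We read $\Theta(t)$ in $\T^p$. A component is \emph{fast} if $j_i=0$ and \emph{slow} otherwise.

Let $J=\max j_i$. The curve $\Theta$ is equidistributed in $\T^p$ with respect to the clock $x=L_J(t)$. Indeed, for $k\in\Z^p\setminus\{0\}$ the derivative of $k\cdot\Theta$ in $x$ is eventually monotone and bounded away from zero. Thus $\int e^{ik\cdot\Theta}dx$ stays bounded, and Weyl's criterion applies. In particular, every tail of the curve is dense.

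\subsection{Classes of functions}
A \emph{partition} is a finite family of disjoint, connected, open, definable subsets of $(0,2\pi)^p$ whose union has full measure. Any two partitions have a common refinement.

A relation in $(\vartheta,t)$ holds \emph{generically} if, for some partition, it holds for large $t$ uniformly for $\vartheta$ in each compact subset of each member. We use the same word for relations along $\vartheta=\Theta(t)$. If $p=0$, it simply means ``for all large $t$''.

\begin{definition}
The class $\K_p$ consists of the definable functions $h(\vartheta,t)$, for $\vartheta\in(0,2\pi)^p$ and large $t$, with the following property. On each member $V$ of some partition,
\begin{equation}\label{form}
h(\vartheta,t)=\m(t)F(\vartheta,\bm(t))
\end{equation}
for large $t$, locally uniformly in $\vartheta$. Here $\m$ is a monomial, $\bm$ is a finite tuple of small monomials, and $F$ is analytic near $V\times\{0\}$.
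\end{definition}

The next lemma is an elementary relative of the preparation theorem of Lion and Rolin \cite{LR}.

\begin{lemma}\label{Klem}
\begin{enumerate}[label=\rm(\roman*)]
\item The data in \eqref{form} can be chosen so that, on each member, either $F=0$ or $F(\cdot,0)$ has no zero.
\item If $h_1,\dots,h_l\in\K_p$ and $\Phi$ is log-analytic, then $\Phi(h_1,\dots,h_l)\in\K_p$.
\item $\K_p$ is closed under $\partial/\partial\vartheta_i$ and, if $m_*=0$, under $\partial/\partial t$. (Derivatives are set to zero where they do not exist.)
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $F(\vartheta,x)=\sum c_\alpha(\vartheta)x^\alpha$. By Dickson's lemma, every set of multi-indices has finitely many minimal elements. Hence each monomial $\n$ equals $\bm^\alpha$ for only finitely many $\alpha$, and every non-empty set of such monomials has a largest element. Put $c_\n=\sum_{\bm^\alpha=\n}c_\alpha$. If all $c_\n$ vanish identically, then $h=0$ by absolute convergence.

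Otherwise, let $\n$ be the largest monomial with $c_\n\not\equiv0$. The terms with larger monomials cancel. Let $\alpha_1,\dots,\alpha_l$ be the minimal elements among the remaining multi-indices. They include all $\alpha$ with $\bm^\alpha=\n$. Assigning each remaining $\alpha$ to one $\alpha_i\le\alpha$ gives
\[
h=\m\n\sum_i(\bm^{\alpha_i}/\n)F_i(\vartheta,\bm),\qquad F_i(\vartheta,0)=c_{\alpha_i}(\vartheta),
\]
with $F_i$ analytic near $V\times\{0\}$. Each quotient $\bm^{\alpha_i}/\n$ is $1$ or small. This is a representation \eqref{form} whose new $F(\cdot,0)$ is $c_\n$. The function $c_\n=\lim_{t\to\infty}h/(\m\n)$ is analytic and definable. Its zero set is null, and the complement has finitely many components. We take these as the new members.

(ii) Definability is preserved, and products are clear. For sums, factor out the larger of the two monomials. By (i), we may assume that each function involved has constant sign on each member. If $h>0$, then $h^a=\m^aF^a$ and $\ln h=\ln\m+\ln F$, where $\ln\m$ is a linear combination of monomials.

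For a restricted analytic function, make the signs of $h_i\pm1$ constant. If the tuple $(h_i)$ is outside the cube, the result is zero. Otherwise, by (i), $h_i=F_i(\vartheta,\bm)$ with $F_i(\vartheta,0)\in[-1,1]$. We then compose with the analytic extension of the function.

(iii) Differentiate \eqref{form}, using $L_j'/L_j=(L_0L_1\cdots L_j)^{-1}$.
\end{proof}

Given $\Theta$, define the slow derivative on $\K_p$ by
\[
\RR=\frac{\partial}{\partial t}+\sum_{i\text{ slow}}\Theta_i'(t)\frac{\partial}{\partial\vartheta_i}\quad\text{if }m_*=0,\qquad \RR=0\quad\text{if }m_*\ge1.
\]
The derivatives of slow phases and the logarithmic derivatives of monomials are $\bigo(1/t)$. Hence Lemma \ref{Klem}(i) gives, generically,
\begin{equation}\label{gain}
h=\bigo(\psi^{-a})\quad\Longrightarrow\quad\RR h=\bigo(\psi^{-a-1}).
\end{equation}

Let $\varphi$ be a phase vector with $r$ components, all slow. For $h\in\K_r$ write $h[t]=h(\varphi(t),t)$. Given $N\in\N$, put $\mathcal E_s=\sum_{k=0}^Ns^k\RR^k/k!$. If $h$ is generically bounded, then generically, for bounded $s$,
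\begin{equation}\label{shift}
\frac d{dt}h[t]=(\RR h)[t]+\bigo(\psi^{-N}),\qquad h[t+s]=(\mathcal E_sh)[t]+\bigo(\psi^{-N}).
\end{equation}
This is Taylor's formula if $m_*=0$, and follows from $1/t=\bigo(\psi^{-N})$ if $m_*\ge1$.

Note also that $\varphi$ varies by $\bigo(t^{-1/2})$ on $[t-\sqrt t,t+\sqrt t]$. So if $\varphi(t)$ lies in a compact subset of a member, generic estimates hold uniformly on this whole interval.

\subsection{Types of asymptotic expansions}

\begin{definition}\label{expdef}
Let $\Theta_N$, for $N\in\N$, be phase vectors with $p_N$ components. An $\R^n$-valued function $y$ has a \emph{generic expansion} in these phases if, for every $N$, there is $h_N\in\K_{p_N}^n$ such that
\[
y(t)=h_N(\Theta_N(t),t)+\bigo(\psi(t)^{-N})\quad\text{generically.}
\]
\end{definition}

Apply Taylor's formula in \eqref{form} to the small monomials of positive order. For every $\varepsilon>0$ we obtain, generically,
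\begin{equation}\label{series}
y(t)=\sum_{\nu<N}q_\nu(\Theta_N(t),t)\psi(t)^{-\nu}+\bigo(\psi(t)^{-N+\varepsilon}),\qquad
q_\nu(\vartheta,t)=\sum_{\ord\n=0}c_{\nu,\n}(\vartheta)\n(t).
\end{equation}
The first sum is finite. The second converges for large $t$, and its coefficients are analytic on the members of the partition. In \cite{H1}, the second sum is finite and the $c_{\nu,\n}$ are trigonometric polynomials.

The coefficients are unique almost everywhere. Indeed, if $h(\Theta(t),t)=\bigo(\psi^{-N})$ generically, then the density of the curve shows that the monomials in Lemma \ref{Klem}(i) are $\bigo(\psi^{-N})$.

Finally, the members can be exhausted by finite unions of closed boxes. By equidistribution, $|y-h_N|\le\psi^{-N+1}$ outside a set of times of density zero with respect to $dL_J$.

\section{The main assumptions}\label{assum}

We consider \eqref{sys} in $\R^n$, with $G$ and $f$ continuous. Complex systems are included through $\mathbb C^n=\R^{2n}$. A \emph{decaying solution} is a $C^1$ solution for large $t$ that tends to zero. Assumptions \ref{asA} and \ref{asG} hold throughout.

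\subsection{The linear part}
\begin{assumption}\label{asA}
The spectrum of $A$ lies in the open right half-plane.
\end{assumption}

By Lyapunov's theorem, we may choose the inner product so that $\langle Ax,x\rangle\ge2\lambda|x|^2$ with $\lambda>0$. Then, for $z\in C^1([t_0,t_1])$ and a constant $B$,
\begin{equation}\label{stab}
|z'+Az|\le\lambda|z|+B\quad\Longrightarrow\quad|z(t_1)|\le e^{-\lambda(t_1-t_0)}|z(t_0)|+B/\lambda.
\end{equation}

\subsection{The nonlinear part}
\begin{assumption}\label{asG}
For every $N$ there are a map $g$ with $g(0)=0$ and a number $\kappa\in(0,1]$ such that, near the origin,
\begin{equation}\label{lip}
G(x)-g(x)=\bigo(|x|^N),\qquad|g(x)-g(x')|\le C(|x|+|x'|)^\kappa|x-x'|.
\end{equation}
\end{assumption}

We distinguish three types, according to the form of the approximants $g$.
\begin{enumerate}[label=\rm(G\arabic*)]
\item Each $g$ is log-analytic.
\item Each $g$ equals $P+S$. Here $P$ is a polynomial without constant or linear terms, and $S$ is a finite sum of terms $H(\Lambda x)Q(x)$. The linear map $\Lambda:\R^n\to\R^l$ is common to all terms. Each $H:\R^l\to\R$ is positively homogeneous of degree at least $1$ and analytic off the origin. Each $Q$ is a homogeneous polynomial map, and $\deg H+\deg Q>1$.
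\item Each $g$ is a finite sum of locally Lipschitz, positively homogeneous maps of degrees greater than $1$, all analytic on a fixed open set $\Omega\subset\R^n$.
\end{enumerate}
In (G2) and (G3), the second estimate in \eqref{lip} is automatic, and we take $1+\kappa$ no larger than the degree of any term. Since $H(w)=|w|^{\deg H}H(w/|w|)$, type (G2) is a special case of (G1).

The nonlinearities of \cite{H1} have type (G2) with $S=0$, and type (G3) with $\Omega=\R^n$. Type (G2) also contains $|x|^\alpha x$ and the damping term $(0,-|x_2|^\alpha x_2)$, for $\alpha>0$. Type (G1) contains $(|x_i|^{\alpha_i}x_i)_i$ with $\alpha_i>0$, as well as $x\max_i|x_i|$ and $|x|x\ln|x|$.

\section{Asymptotic approximations for the non-smooth flow}\label{flowsec}

Let $g=P+S$ be as in (G2). Let $T>0$, and let $e_1,\dots,e_q:\R\to\R^n$ be analytic. For small $b\in\R^n$ and $a\in\R^q$, denote by $X(s;\sigma,b,a)$ the solution of
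\begin{equation}\label{local}
X'=-AX+g(X)+\sum_ia_ie_i(s),\qquad X(\sigma)=b.
\end{equation}
Put $M=e^{-TA}$ and $\Psi(b,a)=X(T;0,b,a)-Mb$. On $[0,T]$, the solution is Lipschitz in $(b,a)$ and is $\bigo(|a|+|b|)$. By \eqref{stab}, \eqref{lip} and variation of constants,
\begin{gather}
|X(T;0,b,a)-X(T;0,b',a)|\le e^{-\lambda T}|b-b'|,\label{contr}\\
|\Psi(b,a)-\Psi(b',a)|\le C(|a|+|b|+|b'|)^\kappa|b-b'|.\label{psilip}
\end{gather}

\begin{proposition}\label{flow}
For every $K\ge1$ there are a log-analytic map $\Phi$ and numbers $C,\rho_0>0$ such that
\[
|X(s;0,b,a)-\Phi(s,b,a,\rho)|\le C\rho^K
\]
whenever $0\le s\le T$, $0<\rho\le\rho_0$, $|a|\le\rho$, and $|X(\cdot;0,b,a)|\le\rho$ on $[0,T]$.
\end{proposition}

\begin{proof}
Normalize $\Lambda$ so that $|\Lambda x|\le|x|$. By homogeneity, for $|x|\le1$ and $\Lambda x\ne0$,
\begin{equation}\label{symbol}
|S(x)|\le C|x|^\kappa|\Lambda x|,\qquad|D^jg(x)|\le C_j|\Lambda x|^{-j}.
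\end{equation}
Each $D^jg$ is power-constructible on $\{\Lambda x\neq0\}$, because the derivatives of $H$ are homogeneous and their restrictions to the unit sphere are subanalytic.

Let $Z(s;\sigma,b,a)$ solve \eqref{local} with $P$ in place of $g$. For some $r_0>0$, it is analytic near the compact set $\{s,\sigma\in[0,T],\ |a|,|b|\le r_0\}$. Hence it is subanalytic on this set.

Put $\eta=\rho^{\kappa/2}$. For $k\in\Z_+$, denote by $(\mathcal T_k)$ the following statement.

\emph{There is a log-analytic $\Phi_k$ such that $|X(s;\sigma,b,a)-\Phi_k(s,\sigma,b,a,\rho)|\le C\rho^K$ whenever $\rho$ is small, $0\le\sigma\le s\le T$, $|a|\le\rho$, and}
\begin{equation}\label{level}
|X|\le(k+1)\rho,\qquad|\Lambda X|\le2\rho\eta^k\qquad\text{on }[\sigma,s].
\end{equation}

The proposition follows from $(\mathcal T_0)$, which we prove by downward induction. Under \eqref{level}, the first estimate in \eqref{symbol} and Gronwall's inequality give
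\begin{equation}\label{XZ}
|X-Z|\le C\rho\eta^{k+2}\quad\text{on }[\sigma,s].
\end{equation}

\smallskip\noindent\textbf{First step.} Let $k_*$ be the least $k\in\Z_+$ with $1+(k+2)\kappa/2\ge K$. By \eqref{XZ}, $(\mathcal T_{k_*})$ holds with $\Phi_{k_*}=Z$.

\smallskip\noindent\textbf{Induction step.} Let $k<k_*$, and assume $(\mathcal T_{k+1})$. Put $\delta=\rho\eta^{k+1}$. Then $\rho^K\le\eta\delta$, and $|X-Z|\le C\eta\delta$.

The sets $\{\tau\in[\sigma,s]:|\Lambda Z(\tau)|\ge\delta\}$ form a subanalytic family with parameters $(s,\sigma,b,a,\delta)$. They have a uniformly bounded number of boundary points. Listing these in order gives a fixed number of subanalytic functions
\[
\sigma=\tau_0\le\tau_1\le\dots\le\tau_I=s
\]
such that, on each $[\tau_i,\tau_{i+1}]$, either $|\Lambda Z|\le\delta$ throughout or $|\Lambda Z|\ge\delta$ throughout. Which case occurs is a subanalytic condition.

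We construct log-analytic functions $b_i$ of $(s,\sigma,b,a,\rho)$ with $|b_i-X(\tau_i)|\le C\rho^K$. Take $b_0=b$, and suppose that $b_i$ is given.

\smallskip\emph{Case 1: $|\Lambda Z|\le\delta$ on $[\tau_i,\tau_{i+1}]$.} The solution $\widetilde X=X(\cdot;\tau_i,b_i,a)$ differs from $X$ by at most $C\rho^K$. For small $\rho$ we therefore have, on this interval,
\[
|\widetilde X|\le(k+2)\rho,\qquad|\Lambda\widetilde X|\le\delta+C\eta\delta\le2\delta.
\]
By $(\mathcal T_{k+1})$, we can take $b_{i+1}=\Phi_{k+1}(\tau_{i+1},\tau_i,b_i,a,\rho)$.

\smallskip\emph{Case 2: $|\Lambda Z|\ge\delta$ on $[\tau_i,\tau_{i+1}]$.} The difference $W=X-Z$ satisfies
\[
W'=-AW+g(Z+W)-P(Z).
\]
Let $\widetilde g(x;w)$ be the Taylor polynomial of $g(x+w)$ in $w$ of degree $m-1$, where $m\ge2K/\kappa$. By \eqref{symbol}, if $|w|\le C\eta\delta$ and $\rho$ is small, then
\begin{equation}\label{taylor}
|g(Z+w)-\widetilde g(Z;w)|\le C\delta^{-m}(\eta\delta)^m\le C\rho^K.
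\end{equation}
Put $w_0=b_i-Z(\tau_i)$, $W_0=0$, and
\[
W_{j+1}(\tau)=e^{-(\tau-\tau_i)A}w_0+\int_{\tau_i}^\tau e^{-(\tau-u)A}\big[\widetilde g(Z(u);W_j(u))-P(Z(u))\big]\,du.
\]
If $|W_j|\le C\eta\delta$, then \eqref{lip} and \eqref{taylor} give
\[
\sup|W_{j+1}-W|\le C\eta^2\sup|W_j-W|+C\rho^K.
\]
By induction, $\sup|W_j-W|\le C_j(\eta^{2j+1}\delta+\rho^K)$. This bound also maintains the condition on $|W_j|$. For a fixed $j\ge K/\kappa$, we obtain $|W_j-W|\le C\rho^K$.

Now regard $\tau,\tau_i,\sigma,b,a,w_0$ as independent variables, on the subanalytic set where $\Lambda Z$ has no zero on $[\tau_i,\tau]$. The integrands are continuous in $u$ and polynomial in $W_j$, with power-constructible coefficients. By (F2) and induction, every $W_j$ is power-constructible. Substituting the actual values of the variables shows that $b_{i+1}=Z(\tau_{i+1})+W_j(\tau_{i+1})$ is log-analytic.

\smallskip
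Defining $b_{i+1}$ by these two cases and taking $\Phi_k=b_I$ proves $(\mathcal T_k)$.
\end{proof}

\section{Case of power, logarithmic or iterated logarithmic decay}\label{powersec}

\begin{assumption}\label{asf}
There is $\mu\in(0,1]$ such that, for every $N\in\N$, one has $f=f_N+\bigo(\psi^{-N})$, where $f_N$ is a finite sum of terms $\m(t)\zeta(\Theta_N(t))$. Here $\Theta_N$ is a phase vector, each $\zeta$ is an $\R^n$-valued trigonometric polynomial, and $\ord\m>\mu$.
\end{assumption}

This covers the power and logarithmic forces of \cite[Sections 8--10]{H1}. Indeed, $L_j^{i\omega}=e^{i\omega L_{j+1}}$, and the finitely many frequencies attached to each $L_j$ generate a free abelian group, whose bases give $\Theta_N$. If the fast frequencies of $f$ are pairwise commensurable, then each $\Theta_N$ has at most one fast component.

\begin{theorem}\label{main}
Let Assumption \ref{asf} hold, together with one of the following conditions.
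\begin{enumerate}[label=\rm(\roman*)]
\item $G$ has type {\rm(G1)}, and no $\Theta_N$ has a fast component.
\item $G$ has type {\rm(G2)}, and each $\Theta_N$ has at most one fast component.
\end{enumerate}
Then every decaying solution of \eqref{sys} has a generic expansion in the phases $\Theta_N$.
\end{theorem}

We begin with reductions that use only Assumptions \ref{asA}, \ref{asG} and \ref{asf}. On $[t-\sqrt t,t]$ the function $\psi$ is comparable to $\psi(t)$, and $e^{-\lambda\sqrt t}$ is smaller than every power of $1/\psi(t)$. Thus \eqref{stab} gives $y=\bigo(\psi^{-\mu})$. Given $N$, we can therefore choose $g$ so that
\begin{equation}\label{trunc}
y'=-Ay+g(y)+f_N+\bigo(\psi^{-N}).
\end{equation}
Suppose that a function $Y$ tends to zero and satisfies \eqref{trunc}, uniformly on the intervals $[t-\sqrt t,t]$ for $t$ in some set. Applying \eqref{stab} to $y-Y$ yields
\begin{equation}\label{shadow}
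y(t)-Y(t)=\bigo(\psi(t)^{-N})\quad\text{on that set.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$, and let $\varphi$ consist of the $r$ slow components of $\Theta_N$. All estimates below are generic in these slow phases.

\smallskip\noindent\textbf{Case 1: there is no fast component.} Regard $f_N$ as an element of $\K_r^n$. Define
\[
Y_0=0,\qquad Y_{k+1}=A^{-1}\big(f_N+g(Y_k)-\RR Y_k\big).
\]
By Lemma \ref{Klem}, $Y_k\in\K_r^n$. From \eqref{gain}, \eqref{lip} and $\kappa\mu\le1$, induction gives
\[
Y_k=\bigo(\psi^{-\mu}),\qquad Y_{k+1}-Y_k=\bigo(\psi^{-\mu-k\kappa\mu}).
\]
Moreover,
\[
\RR Y_k+AY_k-g(Y_k)-f_N=A(Y_k-Y_{k+1}).
\]
For large $k$, \eqref{shift} shows that $Y_k[t]$ satisfies \eqref{trunc}. By \eqref{shadow}, we can take $h_N=Y_k$.

\smallskip\noindent\textbf{Case 2: $\Theta_N=(\omega t,\varphi)$ and $G$ has type (G2).} We may assume $\omega>0$. Put $T=2\pi/\omega$. Apply \eqref{shift} to the Fourier coefficients of $f_N$ in the fast phase. For $t\in T\Z$ and $s\in[0,T]$, this gives
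\[
f_N(t+s)=\sum_{i=1}^qa_i[t]e_i(s)+\bigo(\psi^{-N}).
\]
Here $a\in\K_r^q$, $a=\bigo(\psi^{-\mu})$, and each $e_i(s)$ is a constant vector times $s^k\cos(l\omega s)$ or $s^k\sin(l\omega s)$. By \eqref{trunc} and Gronwall's inequality,
\begin{equation}\label{yX}
y(t+s)=X(s;0,y(t),a[t])+\bigo(\psi^{-N}),\qquad t\in T\Z,\ 0\le s\le T.
\end{equation}
Use Proposition \ref{flow} with $\rho=\psi^{-\mu/2}$ and $K=2N/\mu$. It allows us to replace $X$ by $\Phi$, with error $\bigo(\psi^{-N})$, whenever the data $b,a$ are $\bigo(\psi^{-\mu})$.

The matrix $I-M$ is invertible. Define $Y_k\in\K_r^n$ by $Y_0=0$ and
\[
Y_{k+1}=(I-M)^{-1}\big(\Phi(T,Y_k,a,\rho)-MY_k-(\mathcal E_T-I)Y_k\big).
\]
The expression in parentheses is $\Psi(Y_k,a)-(\mathcal E_T-I)Y_k+\bigo(\psi^{-N})$. By \eqref{gain}, \eqref{psilip} and induction,
\[
Y_k=\bigo(\psi^{-\mu}),\qquad Y_{k+1}-Y_k=\bigo(\psi^{-\mu-k\kappa\mu}+\psi^{-N}).
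\]
Also,
\[
\mathcal E_TY_k-\Phi(T,Y_k,a,\rho)=(I-M)(Y_k-Y_{k+1}).
\]
Taking $Y=Y_k$ with $k$ large and using \eqref{shift}, we obtain
\[
Y[t+T]=X(T;0,Y[t],a[t])+\bigo(\psi^{-N}).
\]
Compare this with \eqref{yX}. By \eqref{contr}, the difference $z(t)=y(t)-Y[t]$ satisfies
\[
|z(t+T)|\le e^{-\lambda T}|z(t)|+C\psi(t)^{-N},\qquad t\in T\Z.
\]
Iterating over $[t-\sqrt t,t]\cap T\Z$ gives $z(t)=\bigo(\psi^{-N})$ for $t\in T\Z$.

For general $t$, let $\vartheta_0\in(0,2\pi)$ represent $\omega t$, and put $s=\vartheta_0/\omega$. Apply \eqref{yX} at the time $t-s\in T\Z$. Then use \eqref{shift} and the Lipschitz dependence of $X$ on its data. The result is $y(t)=h_N(\Theta_N(t),t)+\bigo(\psi^{-N})$, with
\[
h_N=\Phi\big(\vartheta_0/\omega,\ \mathcal E_{-\vartheta_0/\omega}Y,\ \mathcal E_{-\vartheta_0/\omega}a,\ \psi^{-\mu/2}\big).
\]
By Lemma \ref{Klem}(ii), $h_N\in\K_{r+1}^n$.
\end{proof}

We now allow any number of fast phases. Let $\boldsymbol\omega\in\R^p$ have the entries $\omega_i$ at the fast components of $\Theta_N$ and zeros elsewhere. The inverse of $\boldsymbol\omega\cdot\nabla_\vartheta+A$ on the torus is
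\[
(\mathcal ZF)(\vartheta)=\int_0^\infty e^{-sA}F(\vartheta-s\boldsymbol\omega)\,ds.
\]
It preserves smoothness and analyticity, also with parameters. The following proof adapts the scaling and shifting idea of \cite{CHK,H2}.

\begin{theorem}\label{nondeg}
Let Assumption \ref{asf} hold, and let $G$ have type {\rm(G3)}. For large $N$, let $\m_*\zeta_*(\Theta_N)$ be the term of $f_N\ne0$ with the largest monomial. Suppose that $U=\mathcal Z\zeta_*$ maps $\T^p$ into $\Omega$. Then every decaying solution satisfies
\[
y(t)=\m_*(t)F_N(\Theta_N(t),\bm(t))+\bigo(\psi(t)^{-N})\quad\text{as }t\to\infty,
\]
with no exceptional phases. Here $\bm$ is a tuple of small monomials and $F_N$ is analytic near $\T^p\times\{0\}$. The statement remains true with ``$C^\infty$'' in place of ``analytic'' in both {\rm(G3)} and the conclusion.
\end{theorem}

\begin{proof}
Let $\mathcal A_\gamma$ be the space of functions $\psi^{-\gamma}\m_*F(\vartheta,\bm)$, with $\bm$ and $F$ as in the statement. These spaces decrease with $\gamma$ and are preserved by $\mathcal Z$ and $\nabla_\vartheta$. With $\delta=\kappa\mu$, we have $\RR\mathcal A_\gamma\subset\mathcal A_{\gamma+\delta}$.

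Let $Y=\m_*F$ and $\widetilde Y=\m_*\widetilde F$ belong to $\mathcal A_0$, with $F(\cdot,0)=\widetilde F(\cdot,0)=U$. For a homogeneous term $g_\beta$ of $g$ of degree $\beta$, we have $g_\beta(Y)=\m_*^\beta g_\beta(F)$ and
\[
g_\beta(Y)-g_\beta(\widetilde Y)=\m_*^{\beta-1}\Big(\int_0^1Dg_\beta\big(\widetilde F+s(F-\widetilde F)\big)\,ds\Big)(Y-\widetilde Y).
\]
Near $\T^p\times\{0\}$ the arguments lie in $\Omega$, and the monomial $\psi^\delta\m_*^{\beta-1}$ is small. Hence $g(Y)\in\mathcal A_\delta$, and $Y-\widetilde Y\in\mathcal A_\gamma$ implies $g(Y)-g(\widetilde Y)\in\mathcal A_{\gamma+\delta}$.

Define $Y_0=\mathcal Zf_N$ and $Y_{k+1}=\mathcal Z(f_N+g(Y_k)-\RR Y_k)$. By induction, $Y_{k+1}-Y_k\in\mathcal A_{(k+1)\delta}$. The residual of $Y_k(\Theta_N(t),t)$ in \eqref{trunc} is
\[
(\boldsymbol\omega\cdot\nabla_\vartheta+A)(Y_k-Y_{k+1})+\bigo(\psi^{-N}).
\]
For large $k$ this is $\bigo(\psi^{-N})$, and \eqref{shadow} completes the proof.
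\end{proof}

If $\Omega=\R^n$, the condition on $U$ is void. If $\Omega=\R^n\setminus\{0\}$, it says that $U$ has no zero. Under \cite[Assumption 3.5]{H2}, $U$ is a non-zero constant.

\section{Case of exponential decay}\label{expsec}

In this section, monomials are formed with $m_*=0$.

\begin{assumption}\label{ase}
There is $\mu\in(0,\lambda)$ such that, for every $N$, one has $f=f_N+\bigo(e^{-Nt})$, where $f_N$ is a finite sum of terms $t^ke^{-\gamma t}(\xi\cos\omega t+\xi'\sin\omega t)$ with $k\in\Z_+$, $\gamma>\mu$ and $\xi,\xi'\in\R^n$.
\end{assumption}

Let $\Sigma$ consist of all these $\omega$ and the imaginary parts of the eigenvalues of $A$.

\begin{theorem}\label{expo}
Let Assumption \ref{ase} hold, together with one of the following conditions.
\begin{enumerate}[label=\rm(\roman*)]
\item $G$ has type {\rm(G1)} and $\Sigma=\{0\}$. Put $\I=\R$.
\item $G$ has type {\rm(G2)} and $\Sigma\subset(2\pi/T)\Z$ for some $T>0$. Put $\I=s_0+T\Z$, with any $s_0\in\R$.
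\end{enumerate}
There is a field $\HH$ of germs at $+\infty$ of real functions on $\I$, depending only on $\I$, with the following properties. Each non-zero element of $\HH$ is asymptotic to a constant multiple of a monomial. For each decaying solution there are a finite or divergent sequence $0<\nu_1<\nu_2<\cdots$ and coefficients $q_k\in\HH^n$ such that, for every $N$,
\[
y(t)=\sum_{\nu_k\le N}q_k(t)e^{-\nu_kt}+\bigo(e^{-Nt})\quad\text{as }t\to\infty\text{ in }\I.
\]
\end{theorem}

Convergent series are not enough here. For $y'=-y+|y|^{3/2}+te^{-t/2}$, the coefficient of $e^{-3t/4}$ solves $q'+q/4=(2t-4)^{3/2}$, and its asymptotic series diverges. We construct $\HH$ by successive extensions, in the spirit of transserial Hardy fields \cite{vdH}.

We need two standard facts. Let $\HH\supset\R$ be a field of germs on $\I$ that is closed under the functions definable in $\Ran$. It is an elementary extension of $\Ran$. Let $c$ be a germ such that $c-u$ has eventually constant sign for each $u\in\HH$. First, by cell decomposition, the germs $\Phi(u_1,\dots,u_l,c)$, with $u_i\in\HH$ and $\Phi$ definable in $\Ran$, form another such field $\HH\langle c\rangle$; see \cite[Section 5]{DMM}. Second, the \emph{valuation property} \cite[Proposition 9.2]{DS} states that if every $c-u$ is $\asymp$ to an element of $\HH$, then so is every element of $\HH\langle c\rangle$.

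Call such a field \emph{admissible} if
\begin{itemize}
\item it contains all monomials;
\item each non-zero element is asymptotic to a constant multiple of a monomial;
\item it is closed under $d/dt$ in case (i), and under the shift $t\mapsto t+T$ in case (ii).
\end{itemize}

\begin{lemma}\label{field}
There is an admissible field $\HH$ in which, for all $\gamma\in\R$ and $h\in\HH$, one can solve $c'+\gamma c=h$ in case {\rm(i)}, and $c(t+T)-e^{-\gamma T}c(t)=h(t)$ in case {\rm(ii)}.
\end{lemma}

\begin{proof}
The restriction of $\K_0$ to $\I$ is admissible by Lemma \ref{Klem}. For the shift, note that its elements are log-analytic functions of $t$. By Zorn's lemma, there is a maximal admissible field $\HH$.

Suppose that one of the equations has no solution in $\HH$. Choose a solution $c$ of at most polynomial growth, by integrating or summing forward if $\gamma\ge0$, and from infinity if $\gamma<0$. For each $u\in\HH$, the difference $c-u$ has polynomial growth and solves the same equation with a non-zero right-hand side in $\HH$. This right-hand side is asymptotic to a multiple of a monomial $\m$.

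If $\gamma\ne0$, variation of constants shows that $c-u$ is asymptotic to a non-zero multiple of $\m$. If $\gamma=0$, write $\m=(L_0\cdots L_{j-1})^{-1}L_j^aL_{j+1}^b\cdots$ with $a\ne-1$. By l'H\^opital's rule and comparison of sums with integrals, $c-u$ either has a finite non-zero limit or is asymptotic to a non-zero multiple of $L_j^{a+1}L_{j+1}^b\cdots$.

Thus $\HH\langle c\rangle$ is defined. By the valuation property, each of its non-zero elements is $\asymp$ to a monomial. The quotient converges, because it is bounded and comparable with every real constant. The equation for $c$ gives closure under the shift in case (ii). In case (i) it gives closure under $d/dt$, by the chain rule and $C^1$ cell decomposition. Hence $\HH\langle c\rangle$ is admissible, which contradicts maximality.
\end{proof}

Fix this $\HH$. Let $\mathcal S$ be the ring of finite sums $\sum q_\nu e^{-\nu t}$ with $q_\nu\in\HH$ and $\nu\in\R$.

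\begin{lemma}\label{compose}
If $u_1,\dots,u_l\in\mathcal S$ and $\Phi$ is log-analytic, then $\Phi(u_1,\dots,u_l)\in\mathcal S+\bigo(e^{-Nt})$ for every $N$.
\end{lemma}

\begin{proof}
The germ $e^{-t}$ is smaller than every positive element of $\HH$. Thus $\mathcal F=\HH\langle e^{-t}\rangle$ is defined, and it contains $\mathcal S$. The last assertion of (F1), transferred to $\HH$, shows that each non-zero $u\in\mathcal F$ satisfies $|u|\ge e^{-Nt}$ for some $N$.

Let $\mathcal F'$ be the subring of those $u\in\mathcal F$ that lie in $\mathcal S+\bigo(e^{-Nt})$ for all $N$. A non-zero element of $\mathcal F'$ has the form $qe^{-\nu t}(1+z)$, with $q\in\HH$ and with $z\in\mathcal F'$ exponentially small. By the binomial series, $\mathcal F'$ is closed under real powers.

A bounded tuple in $\mathcal F'$ is a tuple in $\HH$ plus an exponentially small one. Taylor's formula about the former gives closure under restricted analytic functions. By (F1), $\mathcal F'=\mathcal F$.

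Finally, a positive element of $\mathcal F$ equals $C\m e^{-\nu t}(1+z)$ with $z\in\mathcal F$ tending to zero. Its logarithm $\ln C+\ln\m-\nu t+\ln(1+z)$ belongs to $\mathcal F$. Hence $\mathcal F$ is closed under all log-analytic functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
For large $t$ we have $|y'+Ay|\le\lambda|y|+Ce^{-\mu t}$. Hence $y=\bigo(e^{-\mu t})$. Fix a large $N$, and choose $g$ with $G(y)-g(y)=\bigo(e^{-Nt})$.

In case (i), put $\mathcal LY=Y'+AY$ and $\mathcal N(Y)=g(Y)+f_N$. In case (ii), write $f_N(t+s)=\sum a_i(t)e_i(s)$ for $t\in\I$, with analytic $e_i$ and with $a_i\in\mathcal S$ of size $\bigo(e^{-\mu t})$. Then put $\mathcal LY=Y(\cdot+T)-MY$ and $\mathcal N(Y)=\Psi(Y,a)$. In both cases,
\[
\mathcal Ly=\mathcal N(y)+\bigo(e^{-Nt})\quad\text{on }\I.
\]

The eigenvalues of $A$ are real in case (i), and those of $M$ are positive in case (ii). Triangularizing and using Lemma \ref{field}, we see that $\mathcal L$ maps $\mathcal S^n$ onto itself. All solutions of $\mathcal LY=0$ lie in $\mathcal S^n$. By variation of constants, a right-hand side $\bigo(e^{-\gamma t})$ admits a solution $\bigo(e^{-\gamma't})$ for every $\gamma'<\gamma$. Therefore
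\begin{equation}\label{linexp}
\mathcal Ly\in\mathcal S^n+\bigo(e^{-\gamma t})\quad\Longrightarrow\quad y\in\mathcal S^n+\bigo(e^{-\gamma't})\text{ for all }\gamma'<\gamma.
\end{equation}

Suppose that $y=Y+\bigo(e^{-\gamma t})$ with $Y\in\mathcal S^n$ and $\gamma\ge\mu$. This holds initially with $Y=0$ and $\gamma=\mu$. By \eqref{lip} or \eqref{psilip},
\[
\mathcal N(y)-\mathcal N(Y)=\bigo(e^{-(\gamma+\kappa\mu)t}).
\]
By Lemma \ref{compose}, $\mathcal N(Y)\in\mathcal S^n+\bigo(e^{-Nt})$. In case (ii) we also use Proposition \ref{flow} here, with $\rho=e^{-\mu t/2}$. Now \eqref{linexp} replaces $\gamma$ by any number below $\min\{\gamma+\kappa\mu,N\}$.

After finitely many steps, $y\in\mathcal S^n+\bigo(e^{-(N-1)t})$. No non-zero element of $\HH$ is exponentially small, so the sums obtained for different $N$ are compatible. The theorem follows.
\end{proof}

\section{Sharpness of the assumptions}\label{sharpsec}

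Let $m_*\in\Z_+$ be arbitrary again, and put $\ell=\ln\psi$. The next theorem shows that neither condition on the fast frequencies in Theorem \ref{main} can be relaxed.

\begin{theorem}\label{sharp}
In each of the following settings there is a force satisfying Assumption \ref{asf} for which a decaying solution has no generic expansion in the given phases.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Theta_N=\omega t$ with any $\omega>0$; $n=5$, $A=I$, and $G$ is a suitable $C^1$ semialgebraic map, homogeneous of degree $3$. This $G$ has type {\rm(G1)}.
\item $\Theta_N=(\omega_1t,\omega_2t)$ with any incommensurable $\omega_1,\omega_2>0$; $n=1$, $A=1$, and $G(y)=y_+^2$. This $G$ has type {\rm(G2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part} (i). Let
\begin{gather*}
G(x)=\Big(0,\,0,\,0,\,-\frac{x_1x_2^3x_3}{x_1^2+x_2^2},\,(x_4)_+^3\Big),\\
u=\big(\psi^{-1}\sin\omega t,\ \psi^{-2},\ \omega\psi^{-1}\cos\omega t,\ -\psi^{-6}\sqrt\ell,\ 0\big),\qquad f=u'+u.
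\end{gather*}
Take $y_i=u_i$ for $i\le3$, and solve the two remaining linear equations in turn. Put $B=-\frac12\ln(\sin^2\omega t+\psi^{-2})$. Then
\[
G_4(y)=-\psi^{-6}\frac{\omega\sin\omega t\cos\omega t}{\sin^2\omega t+\psi^{-2}}=\psi^{-6}\big(B'+\bigo(1)\big).
\]
Hence $z=y_4-u_4-\psi^{-6}B$ satisfies $z'+z=\bigo(\psi^{-6}(1+|B|))$. We have
\[
B=\min\{\ln(1/|\sin\omega t|),\ell\}+\bigo(1),
\]
so the integrals of $|B|$ over unit intervals are bounded. It follows that $z=\bigo(\psi^{-6})$, that is,
\[
y_4=\psi^{-6}\big(B-\sqrt\ell+\bigo(1)\big).
\]

For each fixed real $c$, the integral of $(B-\sqrt\ell+c)_+^3$ over one period is $\asymp e^{-\sqrt\ell}$. For the upper bound, integrate $(\ln(1/|s|)-\sqrt\ell+c)_+^3$ in $s$. For the lower bound, use the set where $|\sin\omega t|\le e^{-\sqrt\ell-C}$. Since $y_5'+y_5=(y_4)_+^3$, we obtain
\[
y_5\asymp\psi^{-18}e^{-\sqrt\ell}\quad\text{as }t\to\infty.
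\]
The ratio of this function to any monomial tends to $0$ or $\infty$. In view of Lemma \ref{Klem}(i), Definition \ref{expdef} fails for $N=19$.

\smallskip\emph{Part} (ii). Let
\[
E=2-\cos\omega_1t-\cos\omega_2t,\qquad u=\psi^{-1}(1-\ell E),\qquad f=u'+u.
\]
Take $y=u+v$, where $v'=-v+(u+v)_+^2$ and $v(t_0)=0$ for a large $t_0$. Then $v\ge0$ and $v'\le-v+2\psi^{-2}+2v^2$. Hence $v$ stays small and $v=\bigo(\psi^{-2})$. For large $t$, therefore,
\begin{equation}\label{onoff}
(u+v)_+=0\ \text{ if }\ell E\ge2,\qquad(u+v)_+\ge\frac1{2\psi}\ \text{ if }\ell E\le\frac12.
\end{equation}

Let $q$ be a large denominator of a continued fraction convergent of $\alpha=\omega_2/\omega_1$. Modulo $1$, any $q$ consecutive multiples of $\alpha$ are $2/q$-dense and $1/(2q)$-separated. Put
\[
\tau_j=2\pi j/\omega_1,\qquad I_q=\{t:q/40\le\sqrt{\ell(t)}\le q/20\}.
\]
The ratio of the endpoints of $I_q$ tends to infinity with $q$.

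Let $t\in I_q$. By the density property, some $\tau_j\in[t-Cq,t-1]$ has $E(\tau_j)\le8\pi^2/q^2$, and so $\ell E\le1/4$ at $\tau_j$. Since $\sqrt E$ is Lipschitz, $\ell E\le1/2$ on an interval of length $\asymp1/q$ about $\tau_j$. From \eqref{onoff} we get
\begin{equation}\label{lower}
v(t)\ge\psi^{-2}e^{-C\sqrt\ell}\quad\text{for all }t\in I_q.
\end{equation}

Conversely, a time in $I_q$ with $\ell E<2$ lies within $\bigo(1/q)$ of some $\tau_j$ with $\operatorname{dist}(j\alpha,\Z)=\bigo(1/q)$. By the separation property, an interval of length $q$ contains $\bigo(1)$ such $\tau_j$. Fix $K>0$. For all $t\in I_q$ except a proportion $\bigo(q^{-1}\ln q)$, we then have $\ell E\ge2$ throughout $[t-K\ln\ell(t),t]$. On that interval $v'=-v$, so
\begin{equation}\label{upper}
v(t)=\bigo(\psi^{-2}\ell^{-K}).
\end{equation}

Suppose that $y$, and hence $v$, has a generic expansion. By Lemma \ref{Klem}(i), there is a box in $\T^2$ over which $v=h+\bigo(\psi^{-3})$, where either $h=0$ or $|h|\asymp\m$ for a monomial $\m$. By equidistribution, the times with phases in this box occupy a proportion of $I_q$ that is bounded below.

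Thus \eqref{lower} forces $h\ne0$ and $\ord\m\le2$. Consequently, for some $K$, we have $v\ge\psi^{-2}\ell^{-K+1}$ at all large times with phases in the box. This contradicts \eqref{upper}.
\end{proof}

In part (i), each of the two non-zero components of $G$ has the form allowed in (G2), but with a different $\Lambda$. So the use of a single $\Lambda$ is also essential in Theorem \ref{main}(ii).

\begin{example}
The exceptional phases cannot be removed. Let $\psi=\ln t$, $\Theta=\ln t$ and
\[
y'=-y+|y|^{3/2}+f,\qquad f=\psi^{-1}\sin\Theta+\psi^{-2}.
\]
By the proof of Theorem \ref{main}, the expansion of $y$ is that of the small root of $x=f+|x|^{3/2}$. This root is $f+|f|^{3/2}+\frac32f|f|+\cdots$, a power series in $|f|^{1/2}$ for either sign of $f$. The coefficient of $\psi^{-7/2}$ is $\frac38|\sin\vartheta|^{-1/2}+\bigo(1)$. Since the coefficients in \eqref{series} are unique, no such expansion has coefficients continuous on the whole circle.
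\end{example}

\begin{example}
The Lipschitz condition in \eqref{lip} cannot be dropped. For $(x,z)\in\R\times\mathbb C$, consider
\[
x'=-x+t^{-1}-t^{-2},\qquad z'=-z+(1+i)\,xz|z|^{-1/2}.
\]
The nonlinearity is continuous, semialgebraic and homogeneous of degree $3/2$. Take $x=1/t$ and $z\ne0$. Then $w=|z|^{1/2}$ solves $2w'=x-w$, so $tw\to1$ and $(\arg z)'=x/w\to1$. Thus $z$ oscillates with amplitude $\asymp t^{-2}$, although the force has no phases, and the conclusion of Theorem \ref{main}(i) fails.
\end{example}

\end{document}
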